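\documentclass[a4paper,10pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\oo}{{\mathbb{O}}}
\newcommand{\hh}{{\mathbb{H}}}
\newcommand{\cc}{{\mathbb{C}}}
\newcommand{\rr}{{\mathbb{R}}}
\newcommand{\nn}{{\mathbb{N}}}
\newcommand{\s}{{\mathbb{S}}}
\newcommand{\ui}{\imath}
\newcommand{\OO}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ord}{\operatorname{ord}}

\title{\bf The sharp Open Mapping Theorem for quaternionic and octonionic slice regular functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

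\begin{document}

\maketitle

\begin{abstract}
This work determines all points at which a quaternionic or octonionic slice regular function is open. At each of them, it computes the exact asymptotics of the largest ball covered by the image of a small ball. It also gives necessary and sufficient conditions for the image of a circular open set to be open, including the case of functions with wings.
\end{abstract}


\section{Introduction}\label{sec:introduction}

Slice regular functions, defined over the quaternions $\hh$ in~\cite{advances} and over the octonions $\oo$ in~\cite{rocky}, extend holomorphic functions of one complex variable to a class that contains all polynomials with coefficients on one side. Unlike holomorphic functions, they need not be open maps. A nonconstant slice regular function $f:\OO\to\oo$ can be constant on spheres, whose union is the \emph{degenerate set} $D_f$. If $\OO$ has no real points, it can also be constant on surfaces called \emph{wings}, whose union is denoted by $W_f$.

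The quaternionic Open Mapping Theorem was proven in~\cite{open,zerosopen} and extended to domains without real points in~\cite{altavilla,gporientation} and to non-circular domains in~\cite{geometric,perottilocal}. Over the octonions, the results of~\cite{wang,gpsdivision} were superseded by a theorem of Ghiloni, Perotti and Stoppato~\cite[Theorem 6.8]{gps}. For $f$ not slice constant, this theorem asserts that
\begin{itemize}
\item the restriction of $f$ to $\OO\setminus(\overline{D}_f\cup W_f)$ is an open map;
\item if $W_f=\emptyset$, then $f$ maps circular open sets to open sets.
\end{itemize}
Examples in~\cite{gps} show that neither $\overline{D}_f$ nor $W_f$ can be ignored. The theorem does not say whether $f$ is open at a given point of $D_f\cup W_f$, or when a function with wings has an open image. Its proof rests on the topological results of~\cite{titusyoung} and gives no estimate on the size of the image.

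Here we answer these questions, over $\oo$ and $\hh$ at once. A degenerate sphere may contain one \emph{embedded point}: a zero of $f-f(x_0)$ that persists after all spherical factors are divided out. If $E_f$ is the set of embedded points, our main result is that
\[
f\text{ is open at }x_0\quad\Longleftrightarrow\quad x_0\notin W_f\cup(D_f\setminus E_f)\,.
\]
In particular, $f$ can be open at one point of a sphere that it collapses, a phenomenon we have not found in the literature. At every point of openness, the largest ball centered at $f(x_0)$ and contained in $f(B(x_0,r))$ has radius $(K+o(1))\,r^\mu$ as $r\to0$, with an explicit constant $K>0$. For nonreal $x_0$, if $f-f(x_0)$ has spherical multiplicity $2m$ and total multiplicity $n$ at the sphere through $x_0$, then
\[
\mu=\begin{cases} n&\text{if }n=2m+1\,,\\ n-m&\text{if }n\geq 2m+2\,.\end{cases}
\]
We also find the optimal exponent for circular neighborhoods, and we decide when the image of a circular open set is open. This always happens if $f$ has no wings and never happens if $f$ has two or more. With exactly one wing, both outcomes occur and we give the precise condition.

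Our starting point is the description of the fibers of $f$ through the intersections of a holomorphic curve with complex quadrics, see~\cite{mongodi,bisiwinkelmann}. Hurwitz's Theorem was applied to these intersections in~\cite{altavillamongodi} and in~\cite[\S7]{gps}. It locates the spheres that contain the preimages of a nearby value. The new step is to locate the preimages \emph{within} those spheres. At an embedded point, this is done by following the root that moves farthest under the perturbation.

The material is arranged as follows.

Section~\ref{sec:preliminaries} sets up notations, the local invariants of $f$ and the equation of its fibers.

Section~\ref{sec:point} proves the main result, Theorem~\ref{thm:main}.

Section~\ref{sec:circular} deals with circular sets and with the values that $f$ takes on its wings.

Section~\ref{sec:arbitrary} treats an arbitrary open set $U$ and characterizes the values that are interior to the image of a compact subset of $U$. This characterization leaves out the sets $U$ that cut through a degenerate sphere of a special kind. We show that, for those sets, no jet of $f$ of fixed order decides the question.


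\section{Preliminaries}\label{sec:preliminaries}

\subsection{The algebras and their complexifications}

The letter $A$ stands for either $\hh$ or $\oo$, with conjugation $x\mapsto x^c$ and Euclidean scalar product $\langle x,y\rangle=\re(xy^c)$. We use the identities $|xy|=|x||y|$ and $x^{-1}(xy)=y=(yx)x^{-1}$, see~\cite{baez}. The sphere of imaginary units is $\s=\{J\in A\,|\,\re(J)=0,|J|=1\}$, and $\cc_J:=\rr+\rr J$ for $J\in\s$.

We write $\cc=\rr+\ui\rr$ and $A_\cc=A+\ui A$. The components of $w\in A_\cc$ are denoted by $w_1,w_2\in A$, so that $w=w_1+\ui w_2$ and $\overline w=w_1-\ui w_2$. We extend $\langle\,,\rangle$ to a $\cc$-\emph{bilinear} form on $A_\cc$ and set
\[
Q(w):=\langle w,w\rangle=|w_1|^2-|w_2|^2+2\ui\langle w_1,w_2\rangle\,,\qquad \phi_J(w):=w_1+Jw_2\quad(J\in\s)\,.
\]
Since $J(Jx)=-x$, for all $\lambda\in\cc$ and $w\in A_\cc$ we have
\begin{equation}\label{eq:phi}
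\phi_J(\lambda w)=\phi_J(\lambda)\,\phi_J(w)\,,\qquad|\phi_J(\lambda)|=|\lambda|\,.
\end{equation}

\begin{lemma}\label{lem:null}
Let $w\in A_\cc\setminus\{0\}$. There exists $J\in\s$ with $\phi_J(w)=0$ if, and only if, $Q(w)=0$. In this case, $J$ equals $J(w):=-w_1w_2^{-1}$, and $|\langle w,y\rangle|\leq|w_2||y|$ for all $y\in A$.
\end{lemma}

\begin{proof}
Each of the two conditions forces $w_2\neq0$. The equation $w_1+Jw_2=0$ then has the unique solution $-w_1w_2^{-1}$ in $A$. It belongs to $\s$ exactly when $|w_1|=|w_2|$ and $\langle w_1,w_2\rangle=0$. The last assertion is Bessel's inequality.
\end{proof}

\subsection{Slice regular functions and their fibers}

We follow the approach of~\cite{perotti}. Let $D\subseteq\cc$ be a nonempty open set, invariant under conjugation, and let $\OO=\bigcup_{J\in\s}\phi_J(D)$. A function $f:\OO\to A$ is \emph{slice regular} if
\[
f(\phi_J(z))=\phi_J(F(z))\qquad(z\in D,\ J\in\s)
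\]
for a holomorphic map $F:D\to A_\cc$ with $F(\overline z)=\overline{F(z)}$, called its \emph{stem function}. It is \emph{slice constant} if $F$ is locally constant. The set $\OO$ is a \emph{slice domain} if $D$ is connected and meets $\rr$. It is a \emph{product domain} if $D\cap\rr=\emptyset$ and the part $D^+$ of $D$ in the upper half-plane $\cc^+$ is connected. In the latter case, every holomorphic map $D^+\to A_\cc$ extends uniquely to a stem function.

\emph{Throughout the paper, $\OO$ is a slice domain or a product domain and $f:\OO\to A$ is a nonconstant slice regular function with stem function $F$.}

For $c,v\in A$, the identity principle holds on $D$ for $F-c$, $Q(F-c)$ and $\langle F-c,v\rangle$, because these maps commute with conjugation.

For $x=\alpha+\beta J$, let $\s_x:=\alpha+\beta\s$. A set is \emph{circular} if it is a union of sets $\s_x$. The degenerate set $D_f$ is the union of the \emph{degenerate spheres}, i.e., of the spheres $\s_x\subset\OO\setminus\rr$ on which $f$ is constant. By Lemma~\ref{lem:null}, for $c\in A$ and $x=\phi_J(z)\in\OO$,
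\begin{equation}\label{eq:fiber}
c\in f(\s_x)\quad\Longleftrightarrow\quad Q(F(z)-c)=0\,.
\end{equation}
The function $Q(F-c)$ is the stem function of the normal function $N(f-c)$ of~\cite{gps}. We call
\[
C_f:=\{c\in A\,|\,Q(F-c)\equiv0\}
\]
the set of \emph{wing values} of $f$. It is empty if $\OO$ is a slice domain, because $Q(F-c)=|f-c|^2$ on $D\cap\rr$.

Now fix $x_0=\alpha_0+\beta_0J_0\in\OO$ with $\beta_0\geq0$, and put $z_0:=\alpha_0+\ui\beta_0$, $c:=f(x_0)$. For small $t\in\cc$ we write
\begin{equation}\label{eq:data}
F(z_0+t)=c+t^mG(t)\,,\quad g:=G(0)\neq0\,,\quad Q(G(t))=t^ku(t)\,,\quad u(0)\neq0\,,\quad n:=2m+k\,,
\end{equation}
with $m,k\in\nn$ and $G,u$ holomorphic. If $c\in C_f$, we set $k=n=\infty$ and read $t^ku(t)$ as $0$. These notations will always refer to the point $x_0$ under consideration. By~\eqref{eq:fiber}, $n\geq1$.

If $x_0\in\rr$, then $m\geq1$ and $g\in A$, whence $k=0$. If $x_0\notin\rr$, then $2m$ and $n$ are the \emph{spherical} and the \emph{total multiplicity} of $f-c$ at $\s_{x_0}$, and $x_0\in D_f$ if, and only if, $m\geq1$.

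\begin{definition}\label{def:embedded}
A point $x_0\in D_f$ is \emph{embedded} if $\phi_{J_0}(g)=0$. The set of embedded points is denoted by $E_f$.
\end{definition}

Equivalently, $f(x)=c+(x^2-2\alpha_0x+|x_0|^2)^mh(x)$, where $h$ is slice regular and vanishes at $x_0$ but not on all of $\s_{x_0}$. Indeed, if $H$ is the stem function of $h$, then $g=(2\ui\beta_0)^mH(z_0)$. By Lemma~\ref{lem:null}, a degenerate sphere contains one embedded point if $k\geq1$ and none if $k=0$.

For $c\in C_f$, each sphere $\s_x\subset\OO$ contains exactly one point $x_0$ with $f(x_0)=c$ and $\phi_{J_0}(g)=0$. These points form the \emph{wing} $W_{f,c}$, in agreement with the construction in~\cite[Theorem 6.1]{gps}, and $W_f:=\bigcup_{c\in C_f}W_{f,c}$. If $m=0$, then $\phi_{J_0}(g)=f(x_0)-c=0$. Thus, a nonreal point $x_0$ is of exactly one of the following kinds:
\begin{itemize}
\item $\phi_{J_0}(g)\neq0$, that is, $x_0\in D_f\setminus E_f$;
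\item $\phi_{J_0}(g)=0$ and $k=\infty$, that is, $x_0\in W_f$;
\item $\phi_{J_0}(g)=0$ and $1\leq k<\infty$.
\end{itemize}

The fibers over values close to $c$ are governed by the functions
\begin{equation}\label{eq:P}
P_y(t):=Q(F(z_0+t)-c-y)=t^nu(t)-2t^m\langle G(t),y\rangle+|y|^2\qquad(y\in A)\,.
\end{equation}
By~\eqref{eq:fiber}, $P_y(t)=0$ if, and only if, $f(\phi_J(z_0+t))=c+y$ for some $J\in\s$.

\subsection{A consequence of Hurwitz's Theorem}

\begin{lemma}\label{lem:hurwitz}
Let $p_j$ be holomorphic functions converging uniformly near $0\in\cc$ to $p(t)=\lambda t^q+O(t^{q+1})$, where $\lambda\neq0$ and $q\geq1$.
\begin{enumerate}
\item For large $j$, the function $p_j$ has a zero $t_j$, with $t_j\to0$ and $|p_j(0)|\leq(|\lambda|+o(1))|t_j|^q$.
\item If $r_j\to0^+$ and $p_j$ has no zeros in $|t|<r_j$, then $\max_{|t|\leq r_j}|p_j(t)|=O(|p_j(0)|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
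Fix a small closed disc centered at $0$ where $p$ has no other zeros. By Hurwitz's Theorem~\cite[Chapter VII, 2.5]{conway}, for large $j$ the function $p_j$ has exactly $q$ zeros $t_{j,1},\ldots,t_{j,q}$ in the disc, counted with multiplicity, and they tend to $0$. Write $p_j(t)=v_j(t)\prod_l(t-t_{j,l})$. Then $v_j\to p/t^q$ uniformly on the boundary circle, whence on the disc. For property {\it 1}, take a zero of largest modulus. For property {\it 2}, observe that $|t-t_{j,l}|\leq2|t_{j,l}|$ when $|t|\leq r_j$, and that $v_j/v_j(0)$ is uniformly bounded.
\end{proof}


\section{Openness at a point}\label{sec:point}

This section finds the points where $f$ is open and measures how open it is there. We write $B(x,r)$ for open Euclidean balls.

\begin{definition}
The \emph{covering radius} of $f$ at $x_0$ is the function
\[
\rho(r):=\sup\{R\geq0\,|\,B(f(x_0),R)\subseteq f(B(x_0,r))\}\,,
\]
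defined for small $r>0$. The function $f$ is \emph{open at $x_0$} if $\rho(r)>0$ for all small $r>0$.
\end{definition}

When $x_0\notin\rr$ and $\phi_{J_0}(g)=0$, we use the constants
\[
b:=|g_1|=|g_2|>0\,,\qquad a:=|\phi_{J_0}(G'(0))|\,,\qquad\kappa:=\sqrt{1+\beta_0^2a^2b^{-2}}\,.
\]
The first step is to compute the distance from $x_0$ to a point in a nearby fiber.

\begin{lemma}\label{lem:distance}
Suppose $x_0\notin\rr$ and $\phi_{J_0}(g)=0$. Let $x=\phi_J(z_0+t)$ and $f(x)=c+y$, with $t$ small and $y\neq0$. Set $\sigma:=|y|/|t|^m$, where $|t|^0:=1$. Then, uniformly in $J\in\s$,
\begin{align}
|x-x_0|&=\kappa|t|+O(\sigma+|t|^2)\,,\label{eq:dist1}\\
|x-x_0|&=\beta_0b^{-1}\sigma+O(|t|)\,.\label{eq:dist2}
\end{align}
In particular, $x\to x_0$ if, and only if, $t\to0$ and $\sigma\to0$.
\end{lemma}

\begin{proof}
By~\eqref{eq:phi}, $y=\phi_J(t^m)\phi_J(G(t))$. Hence $t\neq0$ if $m\geq1$, and $\sigma=|\phi_J(G(t))|$ is bounded. We have
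\[
\phi_J(G(t))=(J-J_0)G_2(t)+\phi_{J_0}(G(t))\,,
\]
where $|G_2(t)|=b+O(|t|)$ and, by~\eqref{eq:phi} again, $|\phi_{J_0}(G(t))|=a|t|+O(|t|^2)$. The triangle inequality gives
\[
|J-J_0|=ab^{-1}|t|+O(\sigma+|t|^2)\,,\qquad|J-J_0|=b^{-1}\sigma+O(|t|)\,.
\]
If $z_0+t=\alpha+\ui\beta$, then $|x-x_0|^2=|t|^2+\beta\beta_0|J-J_0|^2$ and $\sqrt{\beta\beta_0}=\beta_0+O(|t|)$. Both formulas follow.
\end{proof}

Next, we restrict the directions along which $f$ can approach $c$.

\begin{definition}\label{def:cone}
The \emph{cone} of $f$ at $x_0$ is the set
\[
\Gamma_{x_0}:=\begin{cases}
\cc_{J_0}\,\phi_{J_0}(g)&\text{if }x_0\in D_f\setminus E_f\,,\\
\{v\in A\,|\,\langle g,v\rangle=0,\ \langle G,v\rangle\not\equiv0\}&\text{if }x_0\in W_f\,,\\
A&\text{otherwise.}
\end{cases}
\]
\end{definition}

\begin{lemma}\label{lem:cone}
Let $e\in A$ be a unit vector. If $x_j\to x_0$ and $f(x_j)=c+\eps_je$ with $\eps_j>0$, then $e\in\Gamma_{x_0}$.
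\end{lemma}

\begin{proof}
We may assume $x_0\notin\rr$ and write $x_j=\phi_{J_j}(z_0+t_j)$ with $t_j\to0$, $J_j\to J_0$.

Suppose $x_0\in D_f\setminus E_f$. Then $e=\phi_{J_j}(t_j^m/\eps_j)\,\phi_{J_j}(G(t_j))$ and the second factor tends to $\phi_{J_0}(g)\neq0$. Thus, $t_j^m/\eps_j$ is bounded, and for any of its limit points $\lambda$ we get $e=\phi_{J_0}(\lambda)\phi_{J_0}(g)$.

Suppose $x_0\in W_f$. Then~\eqref{eq:P} yields $2\langle G(t_j),e\rangle=\eps_j/t_j^m$. The right-hand side is nonzero, and it tends to $0$ by Lemma~\ref{lem:distance}. Hence $\langle G,e\rangle\not\equiv0$ and $\langle g,e\rangle=0$.
\end{proof}

We can now state and prove the main result.

\begin{theorem}[Sharp Open Mapping Theorem]\label{thm:main}
The function $f$ is open at $x_0\in\OO$ if, and only if, $x_0\notin W_f\cup(D_f\setminus E_f)$. In this case,
\[
\lim_{r\to0^+}\frac{\rho(r)}{r^\mu}=K\,,
\]
where $\mu$ and $K>0$ are as follows.
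\begin{enumerate}
\item If $x_0\in\rr$, then $\mu=m$ and $K=|g|$.
\item If $k=1$ and $m=0$, then $df_{x_0}$ is invertible, $\mu=1$ and $K=\Vert df_{x_0}^{-1}\Vert^{-1}$ (operator norm).
\item If $k=1$ and $m\geq1$, then $\mu=2m+1$ and $K=(b/\beta_0)^{\mu}\,|u(0)|^{-m}$.
\item If $k\geq2$, then $\mu=m+k$ and $K=|u(0)|/(2b\kappa^{\mu})$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $x_0\in W_f\cup(D_f\setminus E_f)$, then $\Gamma_{x_0}$ lies in a proper vector subspace of $A$. By Lemma~\ref{lem:cone}, $f$ is not open at $x_0$.

Assume now $x_0\notin W_f\cup(D_f\setminus E_f)$, so that $n<\infty$ and one of the four cases occurs. We will prove two claims.
\begin{itemize}
\item[(I)] If $y_j\to0$ and $y_j\neq0$, then for large $j$ there exist $x_j$ with $f(x_j)=c+y_j$ and $K|x_j-x_0|^\mu\leq(1+o(1))|y_j|$.
\item[(II)] There is a unit vector $e$ such that $K|x_j-x_0|^\mu\sim\eps_j$ whenever $x_j\to x_0$ and $f(x_j)=c+\eps_je$ with $\eps_j>0$.
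\end{itemize}
They imply the thesis. Indeed, let $r_j\to0^+$. If $\rho(r_j)<K'r_j^\mu$ with $K'<K$, then $f(B(x_0,r_j))$ omits a point $c+y_j$ with $0<|y_j|<K'r_j^\mu$, against (I). If $\rho(r_j)>K'r_j^\mu$ with $K'>K$, then $f(B(x_0,r_j))$ contains $c+K'r_j^\mu e$, against (II). From now on, we omit the index $j$.

For $y\to0$, $y\neq0$, the functions $P_y$ tend to $t^nu(t)$. We let $t$ be the zero of $P_y$ provided by Lemma~\ref{lem:hurwitz}{\it (1)}, and $x=\phi_J(z_0+t)$ a point with $f(x)=c+y$.

\emph{Case 1.} For any point $x=\phi_J(z_0+t)$ with $t\to0$, we have $|x-x_0|=|t|$ and $|f(x)-c|=|t|^m|\phi_J(G(t))|\sim|g||t|^m$. This proves (I), and (II) with any $e$.

In the remaining cases, $x_0\notin\rr$ and $\phi_{J_0}(g)=0$. If $m\geq1$, then $P_y(0)=|y|^2$, so our choice of $t$ gives $|y|^2\leq(|u(0)|+o(1))|t|^n$. Therefore,
\begin{equation}\label{eq:sigma}
\sigma=\frac{|y|}{|t|^m}\leq\big(|u(0)|^{m/n}+o(1)\big)\,|y|^{k/n}\,.
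\end{equation}
This is trivially true for $m=0$, too. In particular, $\sigma\to0$. Dividing the equation $P_y(t)=0$ by $t^m$ and using Lemma~\ref{lem:null}, we get
\begin{equation}\label{eq:t}
|t|^{m+k}|u(t)|\leq2|\langle G(t),y\rangle|+\sigma|y|\leq(2b+o(1))\,|y|\,.
\end{equation}

\emph{Case 2.} Formulas~\eqref{eq:dist2},~\eqref{eq:sigma} and~\eqref{eq:t} give $|x-x_0|=O(|y|)$. If $y=\eps v$ for a fixed $v\neq0$, every limit point of $(x-x_0)/\eps$ as $\eps\to0^+$ is mapped to $v$ by $df_{x_0}$. Thus, $df_{x_0}$ is invertible and $f$ has a local inverse $c+y\mapsto x_0+df_{x_0}^{-1}(y)+o(|y|)$. This proves (I), and (II) with a unit vector $e$ that maximizes $|df_{x_0}^{-1}(e)|$.

\emph{Case 3.} Here $\mu=n>m+1$. By~\eqref{eq:t}, $|t|=O(|y|^{1/(m+1)})=o(|y|^{1/n})$. By~\eqref{eq:dist2} and~\eqref{eq:sigma},
\[
|x-x_0|\leq\big(\beta_0b^{-1}|u(0)|^{m/n}+o(1)\big)|y|^{1/n}\,,
\]
which is (I). For (II), choose $e$ orthogonal to $g_1$ and $g_2$, so that $\langle G(t),e\rangle=O(|t|)$. Let $x=\phi_J(z_0+t)\to x_0$ be any sequence with $f(x)=c+\eps e$, $\eps>0$. Then $t\to0$ and $\sigma\to0$, and the equation $P_{\eps e}(t)=0$ gives
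\[
t^nu(t)+\eps^2=O(\eps|t|^{m+1})=O(\sigma|t|^n)\,.
\]
Hence $|u(0)||t|^n\sim\eps^2$. It follows that $\sigma\sim|u(0)|^{m/n}\eps^{1/n}$ and $|t|=o(\sigma)$. Now~\eqref{eq:dist2} yields (II).

\emph{Case 4.} Since $k(m+k)-n=(k-2)m+k(k-1)>0$, we have $k/n>1/\mu$. Thus, $\sigma=o(|y|^{1/\mu})$ by~\eqref{eq:sigma}. By~\eqref{eq:dist1} and~\eqref{eq:t},
\[
|x-x_0|\leq(\kappa+o(1))\left(\frac{2b|y|}{|u(0)|}\right)^{1/\mu},
\]
which is (I). For (II), choose $e:=g_1/b$, so that $\langle g,e\rangle=b$. Let $x=\phi_J(z_0+t)\to x_0$ be any sequence with $f(x)=c+\eps e$, $\eps>0$. Then $t\to0$ and $\sigma\to0$, whence
\[
t^\mu u(t)=\eps\big(2\langle G(t),e\rangle-\eps t^{-m}\big)=\eps\,(2b+o(1))\,.
\]
In particular, $\sigma=\eps/|t|^m=O(|t|^k)=O(|t|^2)$. By~\eqref{eq:dist1}, $|x-x_0|^\mu\sim\kappa^\mu|t|^\mu\sim\eps/K$, as required.
\end{proof}

The first part of~\cite[Theorem 6.8]{gps} follows, together with its converse for every $f$.

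\begin{corollary}
Let $U\subseteq\OO$ be open. The restriction $f_{|_U}$ is an open map if, and only if, $U\cap(D_f\cup W_f)=\emptyset$.
\end{corollary}

\begin{proof}
If $U$ meets a degenerate sphere, it contains infinitely many of its points, at most one of which is embedded. So $U$ avoids $D_f\setminus E_f$ if, and only if, it avoids $D_f$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} is local. It therefore applies to any function on a non-circular domain that agrees near $x_0$ with a nonconstant slice regular function on a circular one, as in the local theory of~\cite{perottilocal}.
\end{remark}

\begin{example}\label{ex:polynomials}
For $m\geq0$ and $k\geq1$, consider the polynomial $f$ with stem function $(z^2+1)^m(z-i)^k$, and let $x_0=i$. Then $g=(2\ui)^{m+k-1}(\ui-i)$ and $Q(F)=(z^2+1)^{2m+k}$, so the invariants of $f$ at $i$ are $m$ and $k$. For $m=k=1$ we get
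\[
f(x)=(x^2+1)(x-i)\,,\qquad b=2\,,\qquad|u(0)|=8\,.
\]
This polynomial vanishes on the whole sphere $\s$. It is open at $i$, where $\rho(r)\sim r^3$, and at no other point of $\s$. The exponent is not monotone in the multiplicities: for $m=2$, it equals $5$ when $k=1$ and $4$ when $k=2$.
\end{example}


\section{Circular sets and wings}\label{sec:circular}

We turn to the second part of~\cite[Theorem 6.8]{gps}. For $x_0\in\OO\setminus\rr$ and small $r>0$, let $U_r$ be the set of points at distance less than $r$ from $\s_{x_0}$, and let
\[
\rho^\circ(r):=\sup\{R\geq0\,|\,B(c,R)\subseteq f(U_r)\}\,.
\]
Note that $c+y\in f(U_r)$ if, and only if, $P_y$ has a zero in $|t|<r$. We need one more invariant,
\[
\ell:=\max_{e\in A,\,|e|=1}\ord_{z_0}\langle F-c,e\rangle\in\nn\cup\{\infty\}\,.
\]
The maximum exists because the vector subspaces $\{v\in A\,|\,\ord_{z_0}\langle F-c,v\rangle\geq q\}$ decrease with $q$ and eventually stabilize.

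\begin{theorem}\label{thm:circular}
Let $x_0\in\OO\setminus\rr$. Set $\nu:=n$ if $x_0\notin D_f$ and $\nu:=\min\{n/2,\ell\}$ if $x_0\in D_f$.
\begin{enumerate}
\item If $\nu<\infty$, there is $C>0$ such that $C^{-1}r^\nu\leq\rho^\circ(r)\leq Cr^\nu$ for all small $r$.
\item If $\nu=\infty$, then $\rho^\circ(r)=0$ for all small $r$.
\end{enumerate}
\end{theorem}

\begin{proof}
We read $r^\infty$ as $0$ and begin with the upper bound. If $m=0$, take $e:=g_1/b$ and $r$ so small that $|\langle G(t),e\rangle|\geq b/2$ for $|t|<r$. If $0<\eps\leq b/2$ and $P_{\eps e}$ has a zero in $|t|<r$, then $b\eps\leq\eps^2+O(r^n)$, whence $\eps=O(r^n)$. If $m\geq1$, take $e$ attaining the maximum $\ell$. If $P_{\eps e}$ has a zero in $|t|<r$, then $\eps^2=O(r^n+\eps r^\ell)$, whence $\eps=O(r^\nu)$. In both cases, $\rho^\circ(r)=O(r^\nu)$. This includes property {\it 2}.

Now let $\nu<\infty$. If $m=0$, the lower bound follows from Theorem~\ref{thm:main}, because $\rho^\circ\geq\rho$ and $\mu=n$. Suppose that $m\geq1$ and that the lower bound fails. Then there exist $r_j\to0^+$ and $y_j\neq0$ such that $|y_j|=o(r_j^\nu)$ and $P_{y_j}$ has no zeros in $|t|<r_j$. We may assume $y_j/|y_j|\to e$. Let $q$ be the order of $\langle F-c,e\rangle$ at $z_0$, so that $1\leq q\leq\ell$.

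If $n<\infty$, we apply Lemma~\ref{lem:hurwitz}{\it (2)} to $P_{y_j}\to t^nu(t)$. If $n=\infty$, then $\ell<\infty$ and we apply it to $P_{y_j}/|y_j|\to-2t^m\langle G(t),e\rangle$. In both cases, $P_{y_j}=O(|y_j|^2)$ on $|t|\leq r_j$. By Cauchy's estimates, for each fixed $l$ the coefficient of $t^l$ in $P_{y_j}$ is $O(|y_j|^2r_j^{-l})$.
\begin{itemize}
\item If $\nu=n/2$, the coefficient of $t^n$ in $P_{y_j}$ tends to $u(0)\neq0$. Thus, $r_j^n=O(|y_j|^2)$.
\item If $\nu=\ell<n/2$, then $1\leq q<n$ and the coefficient of $t^q$ in $P_{y_j}/|y_j|$ has a nonzero limit. Thus, $r_j^\ell\leq r_j^q=O(|y_j|)$.
\end{itemize}
Each conclusion contradicts $|y_j|=o(r_j^\nu)$.
\end{proof}

For instance, $f(x)=(x^2+1)(x-i)$ has $n=3$ and $\ell=\infty$ at $i$. So $\nu=3/2$, whereas $\mu=3$.

\begin{corollary}\label{cor:circular}
If $U\subseteq\OO$ is a circular open set, every point of $f(U)\setminus C_f$ is interior to $f(U)$. The function $f$ maps all circular open sets to open sets if, and only if, $W_f=\emptyset$.
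\end{corollary}

\begin{proof}
If $x_0\in U$ and $f(x_0)\notin C_f$, then $n<\infty$. We apply Theorem~\ref{thm:circular} if $x_0\notin\rr$ and Theorem~\ref{thm:main} if $x_0\in\rr$. Conversely, let $c\in C_f$ and choose $z_0\in D^+$ with $F(z_0)\neq c$. The point $x_0\in W_{f,c}$ over $z_0$ has $m=0$ and $n=\infty$, so $f(U_r)$ is not open for small $r$.
\end{proof}

It remains to decide which wing values are interior to the image of a given circular set. Over $\hh$, it is known from~\cite{gporientation} that a function that is not slice constant has at most two wings or else a circle of wings. The first assertion below extends this fact to $\oo$.

\begin{theorem}\label{thm:wings}
Assume that $f$ is not slice constant and $W_f\neq\emptyset$. Then $C_f$ is either a singleton or a round sphere of dimension between $0$ and $\dim A-3$. Moreover, let $U\subseteq\OO$ be a nonempty circular open set and let $V:=\{z\in D\,|\,\phi_J(z)\in U\text{ for all }J\in\s\}$.
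\begin{enumerate}
\item If $C_f$ is not a singleton, then $f(U)$ is not open. The set of its non-interior points is exactly $C_f$.
\item If $C_f=\{c\}$, then $f(U)$ is open if, and only if, the following set is bounded:
\[
\{v\in A\,|\,\langle F(z)-c,v\rangle\neq1\text{ for all }z\in V\}\,.
\]
\item A value $c\in C_f$ is interior to $f(X)$ for some compact $X\subset U$ if, and only if, $\langle F-c,e\rangle$ has an isolated zero in $V$ for every unit vector $e\in A$.
\end{enumerate}
\end{theorem}

\begin{proof}
By~\eqref{eq:fiber}, $C_f\subseteq f(U)$. Fix $c\in C_f$. After a translation we may assume $c=0$, so that
\begin{equation}\label{eq:linear}
Q(F-y)=|y|^2-2\langle F,y\rangle\qquad(y\in A)\,.
\end{equation}
Let $L$ be the vector space of all $v\in A$ such that $\langle F,v\rangle$ is a real constant. There is $p\in L$ with $\langle F,v\rangle\equiv\langle p,v\rangle$ for all $v\in L$. By~\eqref{eq:linear}, $C_f\subseteq L$, and for $y\in L$ the function $Q(F-y)$ is the constant $|y-p|^2-|p|^2$. Therefore,
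\begin{equation}\label{eq:sphere}
C_f=\{y\in L\,|\,|y-p|=|p|\}=f(\OO)\cap L\,.
\end{equation}
This is a singleton if $p=0$ and a sphere of dimension $\dim L-1$ otherwise. The map $F-p$ takes values in $L^\perp+\ui L^\perp$ and $Q(F-p)\equiv-|p|^2$. If $\dim L^\perp\leq1$, this would make $F$ locally constant. Hence $\dim L\leq\dim A-2$.
\begin{enumerate}
\item If $p\neq0$, every point of $C_f$ is a limit of points of $L\setminus C_f$, and these are omitted by $f$ according to~\eqref{eq:sphere}. All other points of $f(U)$ are interior by Corollary~\ref{cor:circular}.
\item By Corollary~\ref{cor:circular}, $f(U)$ is open if, and only if, it contains all small $y\neq0$. By~\eqref{eq:fiber} and~\eqref{eq:linear}, such a $y$ is in $f(U)$ if, and only if, $\langle F,v\rangle$ takes the value $1$ in $V$ for $v=2y/|y|^2$.
\item Suppose $0$ is interior to $f(X)$ and let $|e|=1$. For large $j$, we have $e/j\in f(X)$, so $\langle F(z_j),e\rangle=1/(2j)$ for some $z_j$ in a fixed compact subset of $V$. Thus, $\langle F,e\rangle$ has a zero in $V$ and does not vanish identically.

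Conversely, assume the condition on zeros and take an exhaustion of $U$ by circular compact sets $X_j$. If $0$ is interior to no $f(X_j)$, there are $y_j\to0$ with $y_j\neq0$ and $y_j\notin f(X_j)$. We may assume $y_j/|y_j|\to e$, so that $Q(F-y_j)/|y_j|\to-2\langle F,e\rangle$ locally uniformly. By Hurwitz's Theorem, the functions $Q(F-y_j)$ have zeros converging to a point of $V$. Hence $y_j\in f(X_j)$ for large $j$, a contradiction.\qedhere
\end{enumerate}
\end{proof}

In the next two examples, $e_0,\ldots,e_{2d-1}$ is an orthonormal basis of $A$. The first shows that all the dimensions allowed for $C_f$ occur.

\begin{example}
Let $2\leq q\leq2d-1$ and $S(z):=\sum_{l=1}^{q-1}z^{2l}$. On a disc $D^+\subset\cc^+$ where $S\neq-1$, set
\[
F(z):=\frac{\ui}{1+S(z)}\Big((1-S(z))e_0+2\sum_{l=1}^{q-1}z^le_l\Big)\,.
\]
Then $Q(F-y)=|y|^2-1-2\langle F,y\rangle$. The rational function $\langle F,y\rangle$ is purely imaginary on $\rr$. So $y\in C_f$ if, and only if, $|y|=1$ and $\langle F,y\rangle\equiv0$. Hence $C_f$ is the unit sphere in the span of $e_q,\ldots,e_{2d-1}$.
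\end{example}

The second shows that a function with a wing can have an open image, and that the conditions in properties {\it 2} and {\it 3} are different.

\begin{example}\label{ex:openwing}
Let $R(z):=\sum_{l=0}^{d-1}z^l(e_{2l}+\ui e_{2l+1})$. Then $Q(R)\equiv0$, and $v\mapsto\langle R,v\rangle$ is a real linear isomorphism from $A$ onto the space of complex polynomials of degree less than $d$.

Take $F(z)=(z-\ui)R(z)$ on $\cc^+$. Then $C_f=\{0\}$, and each $\langle F,e\rangle$ has an isolated zero at $\ui$. Thus, $f(U)$ is open for every circular open set $U$ with $\s\subset U\subseteq A\setminus\rr$. At $\s$ we have $\nu=\ell=d$. Nevertheless, by Theorem~\ref{thm:main}, $f$ is open at no point of $f^{-1}(0)=\s\cup W_f$.

Now take $F(z)=\exp(1/(z-\ui))R(z)$ on $\cc^+\setminus\{\ui\}$. Again, $C_f=\{0\}$. For $v\neq0$, the function $\langle F,v\rangle$ has an essential singularity at $\ui$ and omits $0$ near $\ui$. By Picard's Theorem, it takes the value $1$. Hence $f(\OO)=A$. But $\langle F,e_0\rangle$ has no zeros, so $0$ is not interior to the image of any compact set.
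\end{example}


\section{Images of arbitrary open sets}\label{sec:arbitrary}

Example~\ref{ex:openwing} shows that several points of a fiber can cover a neighborhood of their common value, even if $f$ is open at none of them. This section shows that the cones of Definition~\ref{def:cone} describe this effect, with one exception.

\begin{definition}
A degenerate sphere $\s_{x_0}$ is \emph{flat} if $g_1,g_2$ are linearly dependent over $\rr$.
\end{definition}

On a flat sphere, $Q(g)\neq0$, whence $n=2m<\infty$. Away from flat spheres, Lemma~\ref{lem:cone} has a strong converse.

\begin{proposition}\label{prop:lifting}
Assume that $x_0\in\OO$ does not lie on a flat sphere. Let $y_j\to0$ with $y_j\neq0$ and $y_j/|y_j|\to e\in\Gamma_{x_0}$. Then, for large $j$, there exist $x_j$ with $f(x_j)=c+y_j$ and $x_j\to x_0$.
\end{proposition}

\begin{proof}
Write $y_j=\eps_je_j$ with $\eps_j=|y_j|$. If $x_0\notin W_f\cup(D_f\setminus E_f)$, the thesis follows from Theorem~\ref{thm:main}.

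Suppose $x_0\in D_f\setminus E_f$. By~\eqref{eq:phi}, $e=\phi_{J_0}(\tau_0^mg)$ for some $\tau_0\in\cc\setminus\{0\}$. The maps
\[
w_j(\tau):=\eps_j^{-1}\big(F(z_0+\eps_j^{1/m}\tau)-c-y_j\big)=\tau^mG(\eps_j^{1/m}\tau)-e_j
\]
converge locally uniformly on $\cc$ to $w(\tau):=\tau^mg-e$. We have $\phi_{J_0}(w(\tau_0))=0$, and $w(\tau_0)\neq0$ because $\s_{x_0}$ is not flat. The polynomial $Q(w)$ vanishes at $\tau_0$ and equals $1$ at $0$. By Hurwitz's Theorem, there exist $\tau_j\to\tau_0$ with $Q(w_j(\tau_j))=0$. By Lemma~\ref{lem:null}, $J_j:=J(w_j(\tau_j))\to J_0$. The points $x_j:=\phi_{J_j}(z_0+\eps_j^{1/m}\tau_j)$ have the required properties.

Suppose $x_0\in W_f$. Then $P_{y_j}(t)/\eps_j=\eps_j-2t^m\langle G(t),e_j\rangle$ tends to $-2t^m\langle G(t),e\rangle$, which has finite order $q\geq m+1$ at $0$. Lemma~\ref{lem:hurwitz}{\it (1)} provides zeros $t_j\to0$, with $\eps_j=O(|t_j|^q)$ if $m\geq1$. Whether or not $m=0$, we get $\eps_j/|t_j|^m\to0$. By Lemma~\ref{lem:distance}, the corresponding points $x_j$ tend to $x_0$.
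\end{proof}

\begin{theorem}\label{thm:arbitrary}
Let $U\subseteq\OO$ be open and let $c\in f(U)$. Consider the following properties.
\begin{enumerate}
\item The value $c$ is interior to $f(X)$ for some compact $X\subset U$.
\item The cones $\Gamma_x$, for $x\in U\cap f^{-1}(c)$, cover $A\setminus\{0\}$.
\end{enumerate}
Property 1 implies property 2. They are equivalent if every flat sphere in $f^{-1}(c)$ that meets $U$ is contained in $U$.
\end{theorem}

\begin{proof}
Assume property {\it 1} and let $|e|=1$. For large $j$, there is $x_j\in X$ with $f(x_j)=c+e/j$. A subsequence converges to a point $x\in U\cap f^{-1}(c)$, and $e\in\Gamma_x$ by Lemma~\ref{lem:cone}.

Now assume property {\it 2} and the hypothesis on flat spheres. If $U$ contains a flat sphere in $f^{-1}(c)$, then property {\it 1} follows from Theorem~\ref{thm:circular}, with $X=\overline{U}_r$ for small $r$. Otherwise, no point of $U\cap f^{-1}(c)$ lies on a flat sphere. Take an exhaustion of $U$ by compact sets $X_j$. If property {\it 1} fails, there are $y_j\to0$ with $y_j\neq0$ and $c+y_j\notin f(X_j)$. We may assume $y_j/|y_j|\to e$, where $e\in\Gamma_x$ for some $x\in U\cap f^{-1}(c)$. Proposition~\ref{prop:lifting} yields $x_j\to x$ with $f(x_j)=c+y_j$. Since $x_j\in X_j$ for large $j$, this is a contradiction.
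\end{proof}

The hypothesis on flat spheres cannot be dropped. The final example also shows that, without it, property {\it 1} is not determined by $U$ and by a jet of $f$ of fixed order along the fiber.

\begin{example}
Let $i,j\in\s$ be orthogonal, let $D^+=\{|z-\ui|<1/2\}$ and write $t=z-\ui$. For $N\geq2$, consider the functions $f$ and $f_N$ with stem functions $t$ and $t+\ui t^Nj$. They agree up to order $N-1$ along $\s$. For both, the fiber over $0$ is the flat sphere $\s$ and the cone at $J\in\s$ is $\cc_J$. Thus, both fulfill property {\it 2} for $c=0$ and
\[
U:=\{x\in\OO\,|\,\langle x,i\rangle>-1/2\}\,.
\]
The function $f(\alpha+\beta J)=\alpha+(\beta-1)J$, where $\beta>0$, maps the compact subset $\{|t|\leq1/4,\langle J,i\rangle\geq0\}$ of $U$ onto the closed ball of radius $1/4$ centered at $0$.

On the other hand, $f_N(U)$ omits $y_\eps:=\eps-\eps^Nij$ for all small $\eps>0$. Indeed, the preimages of $y_\eps$ correspond to the solutions $|t|<1/2$ of $Q(w)=0$, where
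\[
w=t-\eps+\eps^Nij+\ui t^Nj\,,\qquad Q(w)=(t-\eps)^2-t^{2N}+\eps^{2N}\,.
\]
These solutions tend to $0$ with $\eps$. Either $t=\eps$ or, dividing by $t-\eps$, we find $t-\eps=O(\max\{|t|,\eps\}^{2N-1})$. In both cases, $t=\eps+O(\eps^{2N-1})$. Hence $w/\eps^N\to ij+\ui j$ and $J(w)\to-i$. All preimages of $y_\eps$ therefore tend to $-i$, which is not in the closure of $U$.
\end{example}


\end{document}
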